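# Parity-Tracked Frequency Interferometry: with optimal sensitivity for damped modes at any temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a frequency interferometer whose precision is limited by the heating of its modes rather than by their lifetime. A pump keeps the side modes populated, the total parity is tracked, and the number of parity flips is added, with a fixed weight, to a final particle count. No feedback is needed. Consider a two-mode squeezing signal acting for a time $T$ on modes with occupation $N$, damping rate $\gamma$ and thermal occupation $\bar n$. For large $N$ and $T$, the scheme gives the Fisher information $NT(2\bar n+1)/[\gamma\bar n(\bar n+1)]$, and no protocol can give more. At zero temperature it gives Heisenberg scaling, $N^2T^2$, at any damping rate. We also prove that Gaussian interferometers, including the pumped-up SU(1,1) scheme, cannot exceed $8(N+1)T/[\gamma(2\bar n+1)]$, whatever their ancillas, controls and final measurement. For modes of frequency $\omega$ at temperature $\Theta$, the error is therefore smaller than that of every Gaussian scheme by an asymptotic factor of at least $\cosh(\hbar\omega/2k_B\Theta)/\sqrt2$. The results extend to any number of modes and correct a published finite-temperature bound for squeezing estimation.

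---

Many weak signals act on a trapped field by modulating its parameters. A modulation at the sum of two mode frequencies squeezes the modes, and a modulation at the difference mixes them. Howl and Fuentes introduced quantum frequency interferometry to measure such signals [1]. Building on the SU(1,1) interferometer [2] and its pumped-up version [3], they obtained a Fisher information proportional to the product of the coherent and squeezed populations. They applied it to the detection of gravitational waves with the phonons of a Bose-Einstein condensate (BEC). Their calculation is unitary, and damping enters only as a limit on the duration of a run.

Damping usually does more harm than this, since it degrades a squeezed state long before it empties the mode [4,5]. General bounds are known for adaptive protocols under Markovian noise [6–8], and approximate error correction attains them for finite-dimensional probes [9]. The closest work for oscillators is that of Górecki *et al.* [10]. They observed that pure loss does not forbid Heisenberg scaling for a single-mode squeezing signal. At zero temperature they obtained a Fisher information of order $N^2T/\gamma$ by tracking the parity of a cat state, and of order $N^2T^2$ with full error correction. At nonzero temperature they stated an upper bound, but their protocols do not cover that case. More recent work on protected bosonic sensing concerns signals that are linear in the field [11,12].

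Here we solve the finite-temperature problem for every squeezing channel, to leading order in $N$ and $T$. We take parity tracking from [10]. Like other schemes that monitor quantum jumps [13], it recovers information that would be lost to the bath. The new ingredients are a counting observable from which the damping cancels exactly, and a pump that allows a run to last for many lifetimes. We also show that a non-Gaussian element is necessary. The impossibility of Gaussian error correction [14] suggests this, but does not bound the precision.

***Damped modes and the pumped-up SU(1,1) scheme.*** We consider $m$ side modes $\hat a_1,\dots,\hat a_m$ with a common damping rate $\gamma$ and thermal occupation $\bar n=1/(e^{\hbar\omega/k_B\Theta}-1)$. This describes neighbouring modes such as those used in [1]. In the rotating frame, with $\hbar=1$,

$$
\dot\rho=-i[\epsilon\hat G+\hat H_c(t),\rho]+\sum_{j=1}^m\Big(\gamma_\downarrow\mathcal D[\hat a_j]+\gamma_\uparrow\mathcal D[\hat a_j^\dagger]\Big)\rho . \tag{1}
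$$

Here $\gamma_\downarrow=\gamma(\bar n+1)$, $\gamma_\uparrow=\gamma\bar n$ and $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The control $\hat H_c$ may involve undamped ancillas, such as a pump. The parameter $\epsilon$ multiplies a known quadratic generator,

$$
\hat G=\frac i2\sum_{jk}\big(g_{jk}\hat a_j^\dagger\hat a_k^\dagger-g^*_{jk}\hat a_j\hat a_k\big)+\sum_{jk}h_{jk}\hat a_j^\dagger\hat a_k , \tag{2}
$$

with $g$ symmetric and $h$ Hermitian. We write $\|\cdot\|$ for the operator norm. The two-mode squeezing channel of [1] has $m=2$, $g=e^{i\phi_B}\sigma_x$ and $h=0$, so that $\|g\|=1$. The mode-mixing channel has $g=0$ and $\|h\|=1$.

The resources are the total time $T$ and a limit $N$ on the time-averaged mean of $\hat N=\sum_{j=1}^m\hat a_j^\dagger\hat a_j$. Two combinations of the rates will appear:

$$
\kappa:=\gamma_\downarrow+\gamma_\uparrow=\gamma(2\bar n+1),\qquad D:=\frac{\gamma_\downarrow\gamma_\uparrow}{\kappa}=\gamma\,\frac{\bar n(\bar n+1)}{2\bar n+1}. \tag{3}
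$$

In a cold bath, $\kappa$ approaches the damping rate and $D$ approaches the much smaller heating rate $\gamma\bar n$.

An observable $\hat O$ gives the squared error $\Delta^2\epsilon=\mathrm{Var}(\hat O)/(\partial_\epsilon\langle\hat O\rangle)^2$, and we write $F_0:=1/\Delta^2\epsilon$. The quantum Fisher information (QFI) $F$ is the supremum of $F_0$ over observables [15]. We consider weak signals and evaluate these quantities at $\epsilon=0$.

In the pumped-up scheme, a squeezer creates $N_p$ quanta in the side modes, and a tritter of small angle transfers $N_s\gg N_p$ further quanta from the pump. For an undamped run of duration $t$, the result of [1] for either channel is

$$
F\approx 8N_sN_p\,t^2 . \tag{4}
$$

***Parity-tracked frequency interferometry.*** The Takagi decomposition of $g$ provides a unit vector $u$ with $u^\dagger gu^*=\|g\|$. We define the mode $\hat b=\sum_ju_j^*\hat a_j$, and let $\hat N_{\rm tot}=\hat N+\hat a_0^\dagger\hat a_0$ include the pump $\hat a_0$. The scheme has four stages.

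i) The side modes start in the vacuum. The pump has mean number $\overline N$, number variance $\sigma^2$, and $\langle\hat a_0^2\rangle=v\overline N$ with $v>0$. We assume that all moments of its number are finite.

ii) A tritter $\hat H_c=i\lambda(t)(\hat b^\dagger\hat a_0-\hat a_0^\dagger\hat b)$ is applied as a short pulse of area $\theta$. This transfers $N_s=\overline N\sin^2\theta$ quanta to $\hat b$. For two-mode squeezing it is the tritter of [1,3].

iii) While the signal acts, the tritter stays on weakly to compensate for the damping:

$$
\lambda(t)=\frac{\gamma\sin\theta}{2\sqrt{\cos^2\theta-\gamma t\sin^2\theta}} . \tag{5}
$$

This requires $\overline N>N_s(1+\gamma T)$. Throughout the run, the parity $(-1)^{\hat N_{\rm tot}}$ is measured repeatedly and the number $J$ of its sign changes is recorded.

iv) Finally, $\hat N_{\rm tot}$ is measured, and we form

$$
X=\hat N_{\rm tot}+\frac{J}{2\bar n+1}. \tag{6}
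$$

The signal creates and removes quanta in pairs, so it commutes with the parity. The bath acts on one quantum at a time, so each of its jumps is recorded. At zero temperature every jump is a loss, and adding $J$ restores the original count exactly. Only the signal can then change $X$. At nonzero temperature a few jumps are gains, which the parity cannot distinguish from losses. The weight in (6) is the one for which the drift of $X$ due to the bath is independent of the state.

***Quantum Fisher information.*** We first give two upper bounds against which the scheme can be judged. The first holds for $\bar n>0$ and for every protocol, with arbitrary states, ancillas, measurements and feedback:

$$
F\le (N+m)\,T\left(\frac{\|g\|}{\sqrt D}+\frac{2\|h\|}{\sqrt\kappa}\right)^2 . \tag{7}
$$

It is an instance of the general bounds of [6–8]. Appendix D gives a direct derivation that fixes the constants.

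The second bound concerns Gaussian protocols. These start from any Gaussian state of the side modes and ancillas, apply Gaussian unitaries at any times, and end with an *arbitrary* measurement. The class includes repeated runs, Gaussian measurements with linear feed-forward, and all the schemes of [1]. Let $N_f\le N$ be the time average of the fluctuating population $\langle\hat N\rangle-\sum_j|\langle\hat a_j\rangle|^2$. In Appendix E we prove that, for all $\bar n\ge0$,

$$
F_{\rm Gauss}\le\frac{4\,(\|g\|+\|h\|)^2\,(N+N_f+m)\,T}{\kappa}. \tag{8}
$$

For two-mode squeezing this is at most $8(N+1)T/\kappa$. Unlike (7), it stays finite at zero temperature.

The bound (8) is tight for both channels of [1] in the bright regime $N\gg N_f+m$. To see this, prepare $\hat b$ in a displaced squeezed state with coherent population $N_s$, and measure the squeezed amplitude quadrature after a time $t$. Its mean is $\sqrt{2N_s}\,e^{(\epsilon\|g\|-\gamma/2)t}$ and its variance at $\epsilon=0$ is $[e^{-\gamma t-2r}+(2\bar n+1)(1-e^{-\gamma t})]/2$. Hence

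$$
F_0=\frac{4\|g\|^2N_s\,t^2}{e^{-2r}+(2\bar n+1)(e^{\gamma t}-1)} . \tag{9}
$$

Repeated runs with $e^{-2r}\ll\gamma t\ll1$ and $e^{2r}\ll N_s$ give $4\|g\|^2NT/\kappa$. For mode mixing, one uses an eigenmode of $h$ and its phase quadrature. The same formula then holds with $\|h\|$ in place of $\|g\|$, as in the frequency-estimation example of [10].

Two consequences follow. First, the unitary result (4) exceeds (8) once $2N_p\kappa t\gtrsim1$. It therefore applies only to runs shorter than the mode lifetime by a factor of order $N_p$. Second, for mode mixing the Gaussian scheme already reaches (7) at large $N$. Only squeezing channels leave room for improvement.

***Sensitivity.*** The slope and variance of (6) can be calculated exactly (Appendices A and B). For every generator (2), every $\gamma$ and every $\bar n\ge0$,

$$
\partial_\epsilon\langle X\rangle=2\|g\|\,vN_sT,\qquad
\mathrm{Var}(X)=\sigma^2+4D\int_0^T\Big(\langle\hat N\rangle+\frac{m\gamma_\downarrow}{\kappa}\Big)dt . \tag{10}
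$$

These expressions are for continuous parity tracking, which is the limit of frequent measurements (Appendix C). The occupation satisfies $\langle\hat N\rangle\le N_s+m\bar n$ at all times. Choosing $N_s=N-m\bar n$, we obtain our main result:

$$
\boxed{\;F_0\ \ge\ \frac{4\|g\|^2\,v^2N_s^2\,T^2}{\sigma^2+4D\,(N+m)\,T}\;} \tag{11}
$$

The bath contributes to the noise only through $D$. We now consider three choices of pump state.

*(a) The optimal sensitivity.* For each integer $w\ge2$, Appendix A gives a pump state with $\sigma\le2w$ and $v\ge\cos(\pi/2w)$. Let $h=0$ and $\bar n>0$. Dividing (11) by the right-hand side of (7) gives

$$
\frac{F_0}{\|g\|^2(N+m)T/D}\ \ge\ \Big(\frac{N-m\bar n}{N+m}\Big)^2\,\frac{\cos^2(\pi/2w)}{1+w^2/[D(N+m)T]} . \tag{12}
$$

We take $w$ of order $(DNT)^{1/4}$. The optimum over all protocols is then

$$
F_{\rm opt}=\frac{\|g\|^2NT\,(2\bar n+1)}{\gamma\,\bar n(\bar n+1)}\left[1+O\Big(\frac{m(\bar n+1)}{N}\Big)+O\Big(\frac1{\sqrt{DNT}}\Big)\right], \tag{13}
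$$

and parity tracking attains it. The implied constants are absolute.

Since $\kappa/4D=\cosh^2(\hbar\omega/2k_B\Theta)$, comparison with (8) gives, in the same limit,

$$
\frac{\Delta\epsilon_{\rm Gauss}}{\Delta\epsilon}\ \ge\ \frac{\cosh(\hbar\omega/2k_B\Theta)}{\sqrt{1+N_f/N}} . \tag{14}
$$

The scheme thus beats every bright Gaussian interferometer at every finite temperature. Its advantage over all Gaussian interferometers grows exponentially as the bath is cooled.

If $g$ and $h$ are both nonzero, (11) is unchanged. The error is then asymptotically within a factor $1+\|h\|/[\|g\|\cosh(\hbar\omega/2k_B\Theta)]$ of the limit (7). At low temperature the scheme is therefore optimal for every quadratic generator that contains squeezing.

*(b) Zero temperature.* Now $D=0$ and $N_s=N$. The pump state

$$
\sqrt{1-p}\,|\overline N\rangle+\sqrt{p/2}\,\big(|\overline N-2\rangle+|\overline N+2\rangle\big)
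$$

has $\sigma^2=4p$ and $v^2\ge2p(1-p)$. For any $0<p<1$ and any $\gamma$,

$$
F_0\ge2(1-p)\,\|g\|^2N^2T^2 . \tag{15}
$$

This is Heisenberg scaling in both occupation and time, with no recovery operations. By (8), Gaussian protocols achieve it in neither.

*(c) A Gaussian pump.* Take a displaced state with fixed amplitude squeezing $r$, and let $T\to\infty$ with $\overline N/(N_s\gamma T)\to1$. Then $v\to1$ and $\sigma^2/\overline N\to e^{-2r}$. For $N\gg m(\bar n+1)$, the bound (11) becomes

$$
\frac{F_0}{T}\gtrsim\frac{4\|g\|^2N}{\gamma e^{-2r}+4D}. \tag{16}
$$

Damping no longer degrades the squeezing, and the limit (13) is approached when $e^{-2r}\ll4D/\gamma$. The input state can therefore be Gaussian, provided the parity is tracked.

*An undamped pump is not essential.* One can prepare the state of stage i) directly in $\hat b$ and omit the tritter. The only change to (10) and (11) is that $T$ becomes $(1-e^{-\gamma T})/\gamma$ in the slope. Repeated runs of duration $t$, with $1/(DN)\ll t\ll1/\gamma$, again give the leading term of (13). Such durations exist when $N\bar n\gg1$.

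***Implementation.*** Repeated parity tracking [16] and joint parity measurements of two modes [17] have been demonstrated in superconducting cavities. The parity of an acoustic mode has also been measured [18].

As an example, take two-mode squeezing with $\bar n=0.01$, $N_s=100$, $\gamma T=10$ and $\overline N=1200$. The pump state with $w=4$ has $\sigma^2=8.34$ and $v^2\ge0.853$. The formulas above give:

| Protocol | $\gamma^2\times$ Fisher information |
|---|---|
| Any Gaussian protocol, Eq. (8) | at most $8.0\times10^3$ |
| Parity tracking, Eq. (11) | at least $6.9\times10^4$ |
| Any protocol, Eq. (7) | at most $1.04\times10^5$ |

Independent noise in the final count simply adds its variance to $\sigma^2$, so that count need not resolve single particles. An error in the assumed $\bar n$ gives $X$ an offset. Rotating the pump phase by $\pi/2$ reverses the signal but not the offset, so alternating runs remove it.

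The demanding requirement is the parity measurement, which we have assumed to be ideal. With a sampling interval $\delta t$, two jumps in the same interval are missed. Treating the jumps as Poissonian suggests an extra variance of about $2\gamma^2N^2T\,\delta t$, so that a cold bath requires $\gamma N\,\delta t\ll\bar n$. This is an estimate only, and none of the results above depends on it.

***Application to gravitational wave detection.*** A wave resonant with the sum of two mode frequencies generates a squeezing channel, with $\epsilon$ the strain [1]. Its coupling to the detector enters only through $\|g\|$. The ratio (14) is thus independent of that coupling, and we quote no absolute strain sensitivity.

The modes in the main example of [1] have $\hbar\omega/k_B\approx97$ nK. At a bath temperature of $10$ nK, the ideal strain error is about 60 times smaller than that of any bright Gaussian scheme with the same occupation. The population in that example is $N_s\approx4\times10^7$, so $N\bar n\gg1$ and the version without a pump suffices. Tracking the parity of so many BEC phonons is far beyond present experiments. For that system, (8) is the practical limit and (13) is the fundamental one within the model (1).

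The bounds also distinguish the two resonances, which give the same unitary result (4). At equal coupling, the optimal error on the sum-frequency resonance is smaller than that on the difference-frequency resonance by the factor $\cosh(\hbar\omega/2k_B\Theta)$.

***Summary.*** We have found the asymptotically optimal precision for estimating a squeezing channel on thermally damped modes, and an explicit interferometer that attains it. It uses a number-squeezed pump, a tritter, parity tracking and a final count. Its noise is set by the heating rate, whereas that of every Gaussian interferometer is set by the damping rate. We have assumed a signal of known phase, equal baths for the side modes and ideal parity measurements. Relaxing these assumptions remains open, as does the exact Gaussian optimum outside the bright regime, which (8) and (9) fix to within a factor of two.

## Appendix A: Tritter and pump states

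At $\epsilon=0$ and averaged over the parity record, the dynamics is linear and phase insensitive. The parity measurements do not affect second moments, which commute with the parity.

Let $P(t)$ and $Q(t)$ be the coefficients of the initial pump operator in $\hat a_0(t)$ and $\hat b(t)$. They satisfy

$$
\dot Q=\lambda P-\frac\gamma2Q,\qquad \dot P=-\lambda Q,\qquad P(0)=\cos\theta,\quad Q(0)=\sin\theta . \tag{A1}
$$

With the coupling (5), the solution is $Q=\sin\theta$ and $P=(\cos^2\theta-\gamma t\sin^2\theta)^{1/2}$. It exists up to time $T$ if $\overline N>N_s(1+\gamma T)$.

The side modes orthogonal to $\hat b$ are not coupled to the pump. The initial vacuum and the bath have no anomalous moments. Therefore

$$
\langle\hat a_j\hat a_k\rangle=u_ju_k\,Q^2\langle\hat a_0^2\rangle_{t=0}=u_ju_k\,vN_s . \tag{A2}
$$

The bath contributes an operator $\hat f_j$ to $\hat a_j(t)$, with $\langle\hat f_j^\dagger\hat f_j\rangle=\bar n\,[\hat f_j,\hat f_j^\dagger]$. The commutator is at most one, because it and the non-negative contribution of the initial operators sum to $[\hat a_j,\hat a_j^\dagger]=1$. Hence $\langle\hat N\rangle\le N_s+m\bar n$.

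Without the pump, (A2) acquires a factor $e^{-\gamma t}$, and the bound on $\langle\hat N\rangle$ still holds.

For the pump state, take $\sum_kc_k|\overline N+2k\rangle$ with integer $\overline N$ and normalized coefficients $c_k=c_{-k}\ge0$. Its mean number is $\overline N$, and

$$
\begin{aligned}
\langle\hat a_0^2\rangle&=\sum_kc_kc_{k+1}\sqrt{(\overline N+2k+1)(\overline N+2k+2)}\\
&\ge\sum_kc_kc_{k+1}(\overline N+2k+1)=\overline N\sum_kc_kc_{k+1}.
\end{aligned} \tag{A3}
$$

The last step uses the symmetry $k\to-k-1$. Thus $v\ge\sum_kc_kc_{k+1}$, which gives the value used in (15).

For (12) we use the cosine window familiar from phase estimation [19]:

$$
c_k=w^{-1/2}\cos(\pi k/2w)\quad\text{for }|k|\le w,\qquad \overline N\ge2w .
$$

Its support gives $\sigma\le2w$. For $|k|<w$ we have $c_{k-1}+c_{k+1}=2\cos(\pi/2w)\,c_k$, and so $\sum_kc_kc_{k+1}=\cos(\pi/2w)$.

For (16), a state with real displacement $\alpha$ and amplitude squeezing $r$ has

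$$
\overline N=\alpha^2+\sinh^2r,\qquad\langle\hat a_0^2\rangle=\alpha^2-\tfrac12\sinh2r,\qquad\sigma^2=\alpha^2e^{-2r}+\tfrac12\sinh^22r .
$$

## Appendix B: Mean and variance of the counting observable

The first parity measurement projects the pump onto a definite parity. On average this changes neither its number distribution nor $\langle\hat a_0^2\rangle$.

Let $\rho_J$ be the unnormalized state after $J$ jumps. It obeys

$$
\dot\rho_J=-i[\epsilon\hat G+\hat H_c,\rho_J]+\sum_L\Big(L\rho_{J-1}L^\dagger-\tfrac12\{L^\dagger L,\rho_J\}\Big), \tag{B1}
$$

where $L$ runs over $\sqrt{\gamma_\downarrow}\,\hat a_j$ and $\sqrt{\gamma_\uparrow}\,\hat a_j^\dagger$. The operators $\hat G$, $\hat H_c$ and $L^\dagger L$ commute with the parity, and each $L$ reverses it. Every trajectory therefore has a definite parity. Later parity measurements do not disturb it, and they reveal its jumps.

Set $c=1/(2\bar n+1)$. A loss changes $X$ by $-(1-c)$ and a gain changes it by $1+c$. The tritter conserves $\hat N_{\rm tot}$. For any polynomial $f$, Eq. (B1) then gives

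$$
\begin{aligned}
\frac{d}{dt}\langle f(X)\rangle={}&\epsilon\,\langle i[\hat G,f(X)]\rangle+\gamma_\downarrow\big\langle\hat N\,[f(X-1+c)-f(X)]\big\rangle\\
&+\gamma_\uparrow\big\langle(\hat N+m)\,[f(X+1+c)-f(X)]\big\rangle .
\end{aligned} \tag{B2}
$$

The weight $c$ has the property

$$
\gamma_\downarrow(1-c)=\gamma_\uparrow(1+c)=2D . \tag{B3}
$$

For $f(X)=X$, the two terms proportional to $\langle\hat N\rangle$ therefore cancel. Since the $h$ part of $\hat G$ commutes with $\hat N_{\rm tot}$, we find

$$
\frac{d\langle X\rangle}{dt}=2Dm+2\epsilon\,\mathrm{Re}\sum_{jk}g^*_{jk}\langle\hat a_j\hat a_k\rangle . \tag{B4}
$$

Differentiating at $\epsilon=0$ and using (A2) gives the slope in (10).

For $f(X)=X^2$ and $\epsilon=0$, the terms in $\langle\hat NX\rangle$ cancel in the same way:

$$
\frac{d\langle X^2\rangle}{dt}=4Dm\langle X\rangle+2D\big[(1-c)\langle\hat N\rangle+(1+c)(\langle\hat N\rangle+m)\big]. \tag{B5}
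$$

Subtracting $d\langle X\rangle^2/dt=4Dm\langle X\rangle$ leaves

$$
\frac{d}{dt}\mathrm{Var}(X)=4D\langle\hat N\rangle+2Dm(1+c).
$$

Since $1+c=2\gamma_\downarrow/\kappa$ and the initial variance is $\sigma^2$, this is the variance in (10). The corresponding locally unbiased estimator is

$$
\tilde\epsilon=\frac{X-\overline N-2DmT}{2\|g\|\,vN_sT}.
$$

## Appendix C: Limit of frequent parity measurements

Suppose that the parity is sampled at intervals $\delta t$, and that $j_k$ jumps occur in interval $k$. The recorded count is $J-2R$, where $R=\sum_k\lfloor j_k/2\rfloor$. The measured observable is then $X-2cR$.

We have $0\le2R\le J$, and $\langle J^2\rangle<\infty$ because $X$ and $\hat N_{\rm tot}$ have finite second moments. Almost surely the jump times are distinct and finite in number, so $R\to0$ as $\delta t\to0$. Dominated convergence gives $\langle R^2\rangle\to0$. The variance therefore converges to $\mathrm{Var}(X)$.

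For the slope, regard $R$ as an observable of the bath in the unitary dilation of (1). Let $\hat{\mathcal G}=\int_0^T\hat G(t)\,dt$ in the Heisenberg picture. Then

$$
|\partial_\epsilon\langle R\rangle|=|\langle[\hat{\mathcal G},R]\rangle|\le2\,\langle R^2\rangle^{1/2}\int_0^T\langle\hat G(t)^2\rangle^{1/2}dt . \tag{C1}
$$

The integral is finite and independent of $\delta t$, so the slope also converges.

## Appendix D: Quantum Fisher information of general protocols

Measurements and feedback can be represented by unitaries on ancillas, followed by one final measurement. Let $\hat O$ be the final observable. Let $\hat O_t$ be the result of evolving it backwards to time $t$ with the adjoint $\mathcal L^\dagger$ of the generator in (1). Expectation values below are taken in $\rho(t)$. Define

$$
A_\downarrow^2=\sum_j\langle[\hat a_j,\hat O_t]^\dagger[\hat a_j,\hat O_t]\rangle,\qquad
A_\uparrow^2=\sum_j\langle[\hat a_j^\dagger,\hat O_t]^\dagger[\hat a_j^\dagger,\hat O_t]\rangle,
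$$

and $\mathcal E=\gamma_\downarrow A_\downarrow^2+\gamma_\uparrow A_\uparrow^2$.

The mean $\langle\hat O_t\rangle$ is constant. The identity $\mathcal L^\dagger(\hat O^2)-\{\hat O,\mathcal L^\dagger\hat O\}=\sum_L[L,\hat O]^\dagger[L,\hat O]$ gives $d\langle\hat O_t^2\rangle/dt=\mathcal E$. Combining this with first-order perturbation theory,

$$
\mathrm{Var}(\hat O)\ge\int_0^T\mathcal E\,dt,\qquad\partial_\epsilon\langle\hat O\rangle=\int_0^T\langle i[\hat G,\hat O_t]\rangle\,dt . \tag{D1}
$$

Write $\hat G=\hat G_g+\hat G_h$ for the two parts of (2), and set $M=\langle\hat N\rangle+m$. For the squeezing part,

$$
\langle i[\hat G_g,\hat O_t]\rangle=\mathrm{Re}\sum_{jk}g^*_{jk}\big\langle\hat a_j[\hat a_k,\hat O_t]+[\hat a_j,\hat O_t]\hat a_k\big\rangle . \tag{D2}
$$

By the Cauchy-Schwarz inequality, the first term is at most $\|g\|\sqrt M A_\downarrow$ in modulus. Since $[\hat a_j,\hat O_t]^\dagger=-[\hat a_j^\dagger,\hat O_t]$, the second is at most $\|g\|\langle\hat N\rangle^{1/2}A_\uparrow$. Using $1/\gamma_\downarrow+1/\gamma_\uparrow=1/D$,

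$$
|\langle i[\hat G_g,\hat O_t]\rangle|\le\|g\|\sqrt M\,(A_\downarrow+A_\uparrow)\le\|g\|\sqrt{M\mathcal E/D}. \tag{D3}
$$

For the mixing part, the two orderings of $\hat a_j^\dagger\hat a_k$ differ by a constant. They give

$$
\langle i[\hat G_h,\hat O_t]\rangle=-2\,\mathrm{Im}\sum_{jk}h_{jk}\langle\hat a_j^\dagger[\hat a_k,\hat O_t]\rangle=-2\,\mathrm{Im}\sum_{jk}h_{jk}\langle\hat a_k[\hat a_j^\dagger,\hat O_t]\rangle .
$$

Hence

$$
|\langle i[\hat G_h,\hat O_t]\rangle|\le2\|h\|\sqrt M\,\min(A_\downarrow,A_\uparrow)\le2\|h\|\sqrt{M\mathcal E/\kappa}. \tag{D4}
$$

We insert (D3) and (D4) into (D1) and apply the Cauchy-Schwarz inequality to the time integral. Since $\int_0^TM\,dt\le(N+m)T$, this proves (7).

## Appendix E: Quantum Fisher information of Gaussian protocols

The proof uses the purification method of [4]. We subtract from the generator its best estimate from the bath, and control the remainder with the Wigner distribution.

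**Bath outputs.** Represent the bath of each side mode by two vacuum input fields $\hat B_\downarrow$ and $\hat B_\uparrow$. The outputs are [20]

$$
d\hat B^{\rm out}_\downarrow=d\hat B_\downarrow+\sqrt{\gamma_\downarrow}\,\hat a\,dt,\qquad d\hat B^{\rm out}_\uparrow=d\hat B_\uparrow+\sqrt{\gamma_\uparrow}\,\hat a^\dagger dt .
$$

Let $\hat{\boldsymbol x}(t)$ collect the $2m$ side-mode quadratures, normalized to vacuum variance $1/2$. The quadratures of $(\sqrt{\gamma_\downarrow}\,d\hat B_\downarrow^{\rm out}+\sqrt{\gamma_\uparrow}\,d\hat B_\uparrow^{{\rm out}\dagger})/\kappa$ then take the form

$$
d\hat{\boldsymbol Y}=\hat{\boldsymbol x}(t)\,dt+d\hat{\boldsymbol\xi}. \tag{E1}
$$

The input noise $\hat{\boldsymbol\xi}$ is white, with symmetrized covariance $\mathbb 1\,dt/(2\kappa)$.

Any operator $\hat W$ built from the outputs commutes with every final observable $\hat O$ of the side modes and ancillas. With $\hat{\mathcal G}$ as in Appendix C, we have $\partial_\epsilon\langle\hat O\rangle=\langle i[\hat{\mathcal G}-\hat W,\hat O]\rangle$. The uncertainty relation gives

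$$
F\le4\,\mathrm{Var}(\hat{\mathcal G}-\hat W). \tag{E2}
$$

**Choice of $\hat W$.** Up to a constant, $\hat G=\frac12\hat{\boldsymbol x}^TK\hat{\boldsymbol x}$ with $K$ real and symmetric. In complex amplitudes, the gradient of $G$ is $h\alpha+ig\alpha^*$, so $\|K\|\le\|g\|+\|h\|$.

In a Gaussian protocol, $\hat{\boldsymbol x}(t)$ and $\hat{\boldsymbol Y}(t)$ are affine functions of the initial and input quadratures. Under the Wigner distribution of the initial state and inputs, they become jointly Gaussian classical processes. Write

$$
\boldsymbol x=\bar{\boldsymbol x}+\boldsymbol e+\boldsymbol d ,
$$

where $\bar{\boldsymbol x}$ is the mean and $\bar{\boldsymbol x}+\boldsymbol e$ is the conditional expectation given the whole record $\boldsymbol Y$. Then $\boldsymbol e$ is affine in $\boldsymbol Y$, and $\boldsymbol e$ and $\boldsymbol d$ are centred and independent.

Their covariance operators on $L^2([0,T];\mathbb R^{2m})$ add up to the covariance $C=C_e+C_d$ of $\boldsymbol x$. We denote the inner product on this space by $(\cdot,\cdot)$. The definitions of $N$ and $N_f$ give

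$$
(\bar{\boldsymbol x},\bar{\boldsymbol x})\le2(N-N_f)T,\qquad\mathrm{Tr}\,C=(2N_f+m)T. \tag{E3}
$$

For any test function $\boldsymbol f$, Eq. (E1) shows that $\int\boldsymbol f\cdot d\boldsymbol Y$ estimates $(\boldsymbol f,\boldsymbol x)$ with mean-square error $(\boldsymbol f,\boldsymbol f)/2\kappa$. The conditional expectation does at least as well, so

$$
C_d\le\frac{\mathbb 1}{2\kappa}. \tag{E4}
$$

We choose $\hat W$ to be the Weyl-ordered operator with symbol $\frac12\big(\bar{\boldsymbol x}+\boldsymbol e,K(\bar{\boldsymbol x}+\boldsymbol e)\big)$. It depends only on the outputs. Up to a constant, the symbol of $\hat{\mathcal G}-\hat W$ is $\ell+q$, where

$$
\ell=(\bar{\boldsymbol x},K\boldsymbol d),\qquad q=(\boldsymbol e,K\boldsymbol d)+\tfrac12(\boldsymbol d,K\boldsymbol d).
$$

By (E4), the classical variances satisfy

$$
\begin{aligned}
\mathrm{Var}_{\rm cl}(\ell)&=(K\bar{\boldsymbol x},C_dK\bar{\boldsymbol x})\le\frac{\|K\|^2}{2\kappa}(\bar{\boldsymbol x},\bar{\boldsymbol x}),\\
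\mathrm{Var}_{\rm cl}(q)&=\mathrm{Tr}(KC_eKC_d)+\tfrac12\mathrm{Tr}(KC_dKC_d)\le\mathrm{Tr}(KCKC_d)\le\frac{\|K\|^2}{2\kappa}\,\mathrm{Tr}\,C .
\end{aligned} \tag{E5}
$$

**From classical to quantum variances.** Odd centred moments of a Gaussian state vanish, so $\hat\ell$ and $\hat q$ are uncorrelated. The linear term has the same quantum and classical variance.

For the quadratic term, write $\hat q=\frac12\hat{\boldsymbol z}^TA\hat{\boldsymbol z}$, with $A$ real and symmetric and $\hat{\boldsymbol z}$ centred. Let $\Gamma=\langle\hat{\boldsymbol z}\hat{\boldsymbol z}^T\rangle\ge0$ and $V=(\Gamma+\Gamma^T)/2$. Wick's theorem gives

$$
\mathrm{Var}(\hat q)=\tfrac12\mathrm{Tr}(A\Gamma A\Gamma^T)=\mathrm{Tr}(AVAV)-\tfrac12\mathrm{Tr}(A\Gamma A\Gamma)\le2\,\mathrm{Var}_{\rm cl}(q). \tag{E6}
$$

Here we used $\mathrm{Tr}(A\Gamma A\Gamma)\ge0$ and $\mathrm{Var}_{\rm cl}(q)=\frac12\mathrm{Tr}(AVAV)$.

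The calculation applies first to finitely many temporal modes. Because $C$ has finite trace, the truncated symbols converge in mean square, and (E6) shows that the centred operators converge on the state as well.

Combining (E2), (E3), (E5) and (E6),

$$
F\le\frac{2\|K\|^2}{\kappa}\big[(\bar{\boldsymbol x},\bar{\boldsymbol x})+2\,\mathrm{Tr}\,C\big]\le\frac{4\|K\|^2(N+N_f+m)T}{\kappa},
$$

which proves (8).

## Appendix F: Comparison with the earlier finite-temperature bound

Górecki *et al.* consider $\hat G=\hat a^2+\hat a^{\dagger2}$, for which $m=1$ and $\|g\|=2$. The squeezing section of the arXiv version of [10] states

$$
\frac FT\le\frac{4(2N+1)}{\gamma\sqrt{\bar n(\bar n+1)}} . \tag{F1}
$$

At large $N$, our scheme achieves $F_0/T=4N/D$. This is larger than (F1) by the factor $\cosh(\hbar\omega/2k_B\Theta)>1$, so (F1) cannot hold as printed.

The general inequality from which it is derived [6,8] is not in question. That inequality states that if $\hat G+\vec L^\dagger\mathfrak h\vec L=0$ for a Hermitian matrix $\mathfrak h$, then

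$$
F\le4\int_0^T\langle(\mathfrak h\vec L)^\dagger(\mathfrak h\vec L)\rangle\,dt .
$$

Take $\vec L=(\sqrt{\gamma_\downarrow}\,\hat a,\sqrt{\gamma_\uparrow}\,\hat a^\dagger)^T$ and $\mathfrak h=-\sigma_x/\sqrt{\gamma_\downarrow\gamma_\uparrow}$. This gives

$$
\frac FT\le4\left(\frac{N}{\gamma_\uparrow}+\frac{N+1}{\gamma_\downarrow}\right)=\frac{4N}{D}+\frac4{\gamma_\downarrow},
$$

in agreement with (7) and (13).
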